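\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\LP}{\mathcal{LP}^+}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Real roots of hypergeometric polynomials with small parameter gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric polynomials; Zeros; Interlacing; Laguerre--P\'olya class}
\subjclass[2020]{Primary: 33C20; Secondary: 26C10, 30C15}

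\begin{document}

\begin{abstract}
Mart\'inez-Finkelshtein, Morales and Perales proved that the polynomial
${}_{r+1}F_m(-n,\bm a;\bm b;x)$, with $r\le m$ and $\bm b>0$, has only positive
roots if every gap $a_s-b_s$ is at least $n-1$. We show that the gaps may be
arbitrary non-negative numbers, provided that together they cover one suitably
placed interval of length $n-1/2$. Neither this length nor our bound on the
position of the interval can be improved. For $r<m$ we obtain conditions that do
not depend on the degree, and hence a corrected form of a conjecture of Kalmykov
and Karp, for any number of parameters. We also prove interlacing properties, and
show that for $a\ge b\ge 1/2$ and $c>0$, the polynomials ${}_2F_2(-n,a;b,c;x)$ are
real-rooted for all $n$ if and only if $b+c\le 3a+1/2$ or $a-b$ is an integer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hypergeometric series with a numerator parameter $-n$ reduces to the polynomial
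\begin{equation}\label{defF}
F_n(\bm a;\bm b;x):={}_{r+1}F_m\left(\genfrac..{0pt}{}{-n,\ \bm a}{\bm b};x\right)
=\sum_{k=0}^n(-1)^k\binom nk\frac{(a_1)_k\cdots(a_r)_k}{(b_1)_k\cdots(b_m)_k}\,x^k,
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. We ask for which positive parameters all its
roots are real. For the Laguerre and Jacobi polynomials, orthogonality provides an
answer, but this tool is seldom available when there are more parameters.

Mart\'inez-Finkelshtein, Morales and Perales \cite{MMP} factored \eqref{defF} into
classical polynomials under the finite free multiplicative convolution. Their
general result for positive parameters \cite[Theorem 4.7]{MMP} is that all roots
are positive if
\begin{equation}\label{old}
r\le m,\qquad b_1,\dots,b_m>0,\qquad a_s-b_s\ge n-1\quad\text{for every }s\le r.
\end{equation}
The same argument allows gaps $a_s-b_s$ that exceed $n-2$ or are non-negative
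integers. It cannot go further, because each Jacobi factor has to be real-rooted on
its own. Additional families come from product formulas, which tie the parameters
by linear relations \cite[\S\S4.3--4.4]{MMP}, and from multiple orthogonality
\cite{Lima,MMP2}.

For fixed parameters with $r\le m$, real-rootedness for all $n$ means that the
entire function ${}_rF_m(\bm a;\bm b;\cdot)$ is in the Laguerre--P\'olya class
$\LP$. If $r=m$, Ki and Kim \cite{KiKim} showed that this happens exactly when the
parameters can be paired with non-negative integer gaps. Kalmykov and Karp
\cite[Conjecture 3]{KK} conjectured that $a_s>b_s$ suffices when $r<m$. Sokal
\cite{Sokal} disproved this by letting the unpaired denominator parameters tend to
infinity, and asked for the exact parameter set in the case of ${}_1F_2$. Some
regions of parameters have been found by means of finite Fourier and Hankel
transforms; see Karp and L\'opez \cite{KL}, Zullo \cite{Zullo}, and especially Cho,
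Chung and Park \cite{CCP}, who give sufficient conditions and necessary conditions
for ${}_1F_2$, with a large region left undetermined. Recently, Kabluchko and
Marynych \cite{KM} solved the analogous problem in which the quotient in
\eqref{defF} is replaced by $(k!)^{-\tau}$, $\tau\in\R$.

In this paper we treat \eqref{defF} as a whole, so that the factors need not be
real-rooted. After collecting some standard facts in Section~\ref{sec:prelim}, we
prove in Section~\ref{sec:criterion} a criterion for real-rootedness in terms of a
function that interpolates the coefficients (Theorem~\ref{thm:criterion}).

Section~\ref{sec:real} contains the main result, Theorem~\ref{thm:main}. To
illustrate it, assume only that $r\le m$, $\bm b>0$, and $a_s\ge b_s$ for $s\le r$.
Put $b_*=\min_s b_s$, and let $\beta_*=2b_*+1/2$ if $b_*\ge1/2$, and $\beta_*=2b_*$
otherwise. By Corollary~\ref{cor:simple}, $F_n(\bm a;\bm b;\cdot)$ has $n$ simple
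positive roots in each of the following cases:
\begin{itemize}
\item \emph{One large gap:} $b_1=b_*$ and $a_1-b_1\ge n-1/2$.
\item \emph{Large total gap:} $1/2\le b_s\le\beta_*$ for all $s$, and
$\sum_{s\le r}(a_s-b_s)\ge n-1/2$.
\item \emph{No large gap:} $r<m$ and $b_m\le\beta_*$.
\end{itemize}
The last condition does not involve $n$. Thus, the conjecture of Kalmykov and Karp
is true as soon as one unpaired parameter is at most $\beta_*$.
Corollary~\ref{cor:blocks} combines the main theorem with finite free convolution;
it contains \eqref{old} as a special case. Interlacing is the subject of
Theorem~\ref{thm:interlacing}.

Finally, in Section~\ref{sec:sharp} we answer Sokal's question in an unbounded
three-dimensional region that includes all $a\ge b\ge1/2$, $c>0$
(Theorem~\ref{thm:2F2}), and we prove that the constants $2b_*+1/2$ and $n-1/2$ in
the main theorem are optimal. For ${}_1F_2$, our regions overlap with those of
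\cite{CCP}. To our knowledge, the equivalence in Theorem~\ref{thm:2F2} and the
results for general $r$ and $m$ are new. We do not claim a classification of all
real-rooted polynomials \eqref{defF}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials with positive roots}

Let $\Sn$ be the set of real polynomials of degree $n$ with $n$ simple positive
roots. If $p,q\in\Sn$ have roots $x_1<\dots<x_n$ and $\xi_1<\dots<\xi_n$,
respectively, then $p\prec q$ means that $x_1<\xi_1<x_2<\dots<x_n<\xi_n$. We write
$\theta=x\,d/dx$ and $t_+=\max\{t,0\}$.

Let $q$ have degree $n$ and only positive roots, and let $d>0$. By Rolle's theorem,
applied to $x^dq$ and to $x^{-n}q$, the polynomials $(\theta+d)q$ and $(n-\theta)q$
have only positive roots, and
\begin{equation}\label{rolle}
q\in\Sn\quad\Longrightarrow\quad(\theta+d)q\in\Sn\ \text{ and }\ (\theta+d)q\prec q.
\end{equation}

\begin{lemma}\label{lem:homotopy}
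Let $p_\tau$, $0\le\tau\le1$, be a continuous family of real polynomials of degree
exactly $n$. Assume that no $p_\tau$ vanishes at the origin or has a multiple
positive root. If $p_0\in\Sn$, then $p_1\in\Sn$.
\end{lemma}

\begin{proof}
The set of $\tau$ with $p_\tau\in\Sn$ is open. At a limit point of this set, all
roots lie in $[0,\infty)$ by continuity, so by assumption they are positive and
simple. Hence the set is also closed.
\end{proof}

\begin{proposition}[Szeg\H{o} \cite{Szego22}]\label{prop:szego}
If $\sum_k(-1)^k\binom nk\alpha_kx^k$ and $\sum_k(-1)^k\binom nk\beta_kx^k$ have
degree $n$ and only positive roots, then the same is true of
$\sum_k(-1)^k\binom nk\alpha_k\beta_kx^k$.
\end{proposition}

Up to a sign, the last polynomial is the finite free multiplicative convolution of
the first two.

\subsection{Hypergeometric polynomials}\label{ssec:hyp}

For positive parameters, the coefficients in \eqref{defF} alternate in sign, so all
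real roots are positive. Since $(n-\theta)F_n=nF_{n-1}$, real-rootedness of $F_n$
implies that of $F_{n-1}$ with the same parameters.

The class $\LP$ consists of the locally uniform limits of polynomials with roots in
$(-\infty,0]$. By the theorem of P\'olya and Schur \cite{PS}, an entire function
$\sum_k\alpha_kx^k/k!$ with all $\alpha_k>0$ is in $\LP$ if and only if
$\sum_k\binom nk\alpha_kx^k$ is real-rooted for every $n$. Thus, for $r\le m$ and
positive parameters,
\begin{equation}\label{jensen}
{}_rF_m(\bm a;\bm b;\cdot)\in\LP\quad\Longleftrightarrow\quad
F_n(\bm a;\bm b;\cdot)\text{ is real-rooted for every }n.
\end{equation}

\subsection{The digamma function on vertical lines}

Let $\psi=\Gamma'/\Gamma$ and fix $y>0$. For $c\ge0$, define
\[
V(c):=y\Im\psi(c+iy)=\sum_{\ell=0}^\infty\frac{y^2}{y^2+(c+\ell)^2},
\qquad v(c):=-V'(c)=-y\Im\psi'(c+iy).
\]
The series shows that $v>0$, that $V$ and $v$ tend to $0$ as $c\to\infty$, and that
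\begin{equation}\label{telescope}
\int_c^{c+n}v=\sum_{k=0}^{n-1}\frac{y^2}{y^2+(c+k)^2}.
\end{equation}

\begin{lemma}\label{lem:v}
For every $y>0$:
\begin{enumerate}
\item[(a)] $v$ is non-increasing on $[1/2,\infty)$;
\item[(b)] $v(c)\ge v(1)$ for $0\le c\le1$;
\item[(c)] $\int_c^{c+1/2}v<1/2$ for $c\ge1/2$, whereas $\int_0^{1/2}v>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial fraction expansions of $\tanh$ and $\coth$ give
\begin{equation}\label{Vvalues}
V(\tfrac12)=\frac{\pi y}2\tanh\pi y,\qquad V(1)=\frac{\pi y}2\coth\pi y-\frac12.
\end{equation}

(a) The function $h(c,y)=\Im\psi''(c+iy)$ is harmonic in a neighborhood of the
quadrant $c\ge1/2$, $y\ge0$. It vanishes for $y=0$ and tends to $0$ at infinity. By
\eqref{Vvalues}, $h(1/2,y)=-\frac\pi2\frac{d^2}{dy^2}\tanh\pi y\ge0$. The maximum
principle gives $h\ge0$ in the quadrant, and $v'=-yh$.

(b) For $1/2\le c\le 1$, use (a). For $0\le c\le1/2$, the number $\sin\pi(c+iy)$
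lies in the closed first quadrant. Hence the reflection formula
$\psi'(z)+\psi'(1-z)=\pi^2/\sin^2\pi z$ yields
\[
v(c)-v(1-c)=-\pi^2y\,\Im\frac1{\sin^2\pi(c+iy)}\ge0,
\]
and $v(1-c)\ge v(1)$.

(c) By \eqref{Vvalues}, $\int_{1/2}^1v=V(1/2)-V(1)<1/2$. The first claim now follows
from (a), and the second from $\int_0^1v=1$, which is a case of \eqref{telescope}.
\end{proof}

\section{A criterion for real roots}\label{sec:criterion}

\begin{definition}
A differentiable function $\Phi:(0,\infty)\to(0,\infty)$ is \textbf{admissible} if
\[
H_\Phi(z):=z\,\Phi'(z)/\Phi(z)
\]
extends to a function that is holomorphic for $\Re z>0$, continuous for
$\Re z\ge0$, and $O(|z|^2)$ as $z\to\infty$ in this half-plane.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\Phi$ be admissible, $\gamma>0$, and $n\ge1$. If
\begin{equation}\label{crit}
\frac12+\Re H_\Phi(iy)\ \ge\ \sum_{k=0}^{n-1}\frac{y^2}{y^2+(\gamma+k)^2}
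\qquad\text{for all }y>0,
\end{equation}
then
\[
p_\Phi(x):=\sum_{k=0}^n(-1)^k\binom nk\Phi(\gamma+k)\,x^k\in\Sn.
\]
\end{theorem}

We exclude multiple positive roots by an integral identity, and then deform
$p_\Phi$ into a classical polynomial. This two-step scheme is also that of
Kabluchko and Marynych \cite[\S\S2--3]{KM}, whose first step rests on an inequality
for the operators $\theta^\tau$, $1\le\tau\le2$. Our first step is different: it
uses polynomial interpolation, followed by an integration by parts of
Rellich--Pohozaev type on the imaginary axis.

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$.

\emph{Step 1: there is no multiple positive root.} Suppose that $x_0>0$ is one.
Multiplying $\Phi(z)$ by $x_0^{z-\gamma}$ adds $z\log x_0$ to $H_\Phi$, which
affects neither admissibility nor \eqref{crit}. So we may assume that $x_0=1$. Write
$H=H_\Phi$.

Let $P$ be the real polynomial of degree at most $n$ that agrees with $\Phi$ at
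$\gamma,\gamma+1,\dots,\gamma+n$. Clearly $P\not\equiv0$. With
$\Delta f(z)=f(z+1)-f(z)$, we have
\[
0=p_\Phi(1)=(-1)^n\Delta^nP(\gamma),\qquad
0=p_\Phi'(1)=(-1)^nn\,\Delta^{n-1}P(\gamma+1).
\]
The first equation gives $\deg P\le n-1$, and then the second gives
$\deg P\le n-2$.

The function $P/\Phi$ equals $1$ at the $n+1$ nodes. By Rolle's theorem, $zP'-HP$
vanishes at some points
\[
\mu_k\in(\gamma+k,\gamma+k+1),\qquad k=0,\dots,n-1.
\]
Put $\omega(z)=\prod_{k=0}^{n-1}(z-\mu_k)$ and $Q=P/\omega$. The rational function
$Q$ is $O(|z|^{-2})$ at infinity, and its poles are positive. Therefore
\[
W(z):=\frac{zP'(z)-H(z)P(z)}{\omega(z)}\,Q(-z)
\]
is holomorphic for $\Re z>0$, continuous for $\Re z\ge0$, and $O(|z|^{-2})$. By
Cauchy's theorem,
\begin{equation}\label{cauchy}
\int_\R W(iy)\,dy=0.
\end{equation}

On the other hand, substituting $P=\omega Q$ gives
\[
W(z)=zQ'(z)Q(-z)+\left(\frac{z\,\omega'(z)}{\omega(z)}-H(z)\right)Q(z)Q(-z).
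\]
For $z=iy$ we have $Q(-z)=\overline{Q(z)}$, and
\[
\Re\bigl(zQ'(z)\overline{Q(z)}\bigr)=\frac y2\,\frac d{dy}|Q(iy)|^2,\qquad
\Re\frac{z\,\omega'(z)}{\omega(z)}=\sum_{k=0}^{n-1}\frac{y^2}{y^2+\mu_k^2}.
\]
We take real parts in \eqref{cauchy} and integrate the first term by parts. The
result is
\begin{equation}\label{virial}
\int_\R\left(\frac12+\Re H(iy)-\sum_{k=0}^{n-1}\frac{y^2}{y^2+\mu_k^2}\right)
|Q(iy)|^2\,dy=0.
\end{equation}
Since $H$ is real on $(0,\infty)$, the expression in parentheses is even in $y$. By
\eqref{crit} and $\mu_k>\gamma+k$, it is strictly positive for $y\neq0$. As
$Q\not\equiv0$, this contradicts \eqref{virial}.

\emph{Step 2: deformation.} The function $\Phi_0(z)=(z+\gamma)_n$ is admissible, and
$\Re H_{\Phi_0}(iy)$ equals the right-hand side of \eqref{crit}. Moreover,
\[
p_{\Phi_0}(x)=(2\gamma)_n\;{}_2F_1(-n,n+2\gamma;2\gamma;x)
\]
is a multiple of the Jacobi polynomial $P_n^{(2\gamma-1,0)}(1-2x)$, so it has $n$
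simple roots in $(0,1)$. For $0\le\tau\le1$, let
$\Phi_\tau=\Phi_0^{1-\tau}\Phi^\tau$. Then
$H_{\Phi_\tau}=(1-\tau)H_{\Phi_0}+\tau H_\Phi$, so $\Phi_\tau$ is admissible and
satisfies \eqref{crit}. By Step 1, Lemma~\ref{lem:homotopy} applies to the family
$p_{\Phi_\tau}$.
\end{proof}

\begin{example}
Take $\gamma=1/2$, so that the right-hand side of \eqref{crit} is less than
$V(1/2)$ for every $n$. For $\Phi(z)=\Gamma(z+1/2)^{-\tau}$ we have
$\Re H_\Phi(iy)=\tau V(1/2)$. This recovers the result of \cite{KM} that
$\sum_k(-1)^k\binom nk(k!)^{-\tau}x^k\in\Sn$ for $\tau\ge1$.

For $\Phi(z)=\log(z+3/2)/\Gamma(z+1/2)$ we have
$\Re H_\Phi(iy)=y\frac d{dy}\log|\Phi(iy)|\ge V(1/2)$, because $|\log(3/2+iy)|$
increases with $y>0$. Hence $\sum_k\binom nk\frac{\log(k+2)}{k!}x^k$ is real-rooted
for all $n$. By \cite{PS}, $\log(k+2)/k!$ is a multiplier sequence, as Csordas and
Forg\'acs \cite{CF} expected.
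\end{example}

\section{Real zeros of hypergeometric polynomials}\label{sec:real}

\subsection{General hypergeometric polynomials}

Let $\bm a\in\R_{>0}^r$ and $\bm b\in\R_{>0}^m$, with $r\ge0$ and $m\ge1$. Recall
that $b_*=\min_sb_s$, and define
\begin{align*}
N(t)&:=\#\{s:b_s\le t\}-\#\{s:a_s\le t\},\\
M(t)&:=\int_0^tN=\sum_{s=1}^m(t-b_s)_+-\sum_{s=1}^r(t-a_s)_+ .
\end{align*}
We have $N\ge0$ everywhere if and only if $r\le m$ and, after a reordering,
$a_s\ge b_s$ for $s\le r$. In that case $N(t)$ is the number of intervals
$[b_s,a_s)$ that contain $t$, with the convention that $a_s=\infty$ for $s>r$.

If these intervals cover $[\beta,\beta+n-1/2)$, then
\begin{equation}\label{condM}
M(t)\ge\min\left\{(t-\beta)_+,\ n-\tfrac12\right\}\qquad\text{for all }t>0.
\end{equation}
Condition \eqref{condM} is weaker than covering, since overlaps may compensate for
holes further to the right.

\begin{theorem}\label{thm:main}
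Let $n\ge1$. The polynomial $F_n(\bm a;\bm b;\cdot)$ has $n$ simple positive roots
if one of the following conditions holds:
\begin{enumerate}
\item[(i)] $N\ge0$, and $N\ge1$ on $[\beta,\beta+n-1/2)$ for some $\beta\le2b_*$;
\item[(ii)] $N\ge0$, $b_*\ge1/2$, and \eqref{condM} holds with $\beta=2b_*+1/2$;
\item[(iii)] $b_*\ge1$, and \eqref{condM} holds with $\beta=2b_*-1/2$.
\end{enumerate}
\end{theorem}

In (iii), $N$ may change sign, so even negative gaps are allowed.

\begin{proof}
In all cases $M\ge0$, which forces $a_s\ge b_*$ for every $s$. For
$0<\gamma\le b_*$, put
\begin{equation}\label{defPhi}
\Phi(z)=\frac{\prod_{s=1}^r\Gamma(z+a_s-\gamma)}{\prod_{s=1}^m\Gamma(z+b_s-\gamma)}.
\end{equation}
Then $p_\Phi$ is a positive multiple of $F_n(\bm a;\bm b;\cdot)$. For $c\ge0$, the
function $z\psi(z+c)$ is holomorphic in a neighborhood of the closed right
half-plane, where it is $O(|z|\log|z|)$ at infinity. Its real part at $z=iy$ is
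$-V(c)$. Hence $\Phi$ is admissible, and
\[
\Re H_\Phi(iy)=\sum_{s=1}^mV(b_s-\gamma)-\sum_{s=1}^rV(a_s-\gamma)
=\int_0^\infty N(\gamma+c)\,v(c)\,dc.
\]
By \eqref{telescope} and Theorem~\ref{thm:criterion}, it is enough to choose
$\gamma$ so that, for all $y>0$,
\begin{equation}\label{goal}
\frac12+\int_0^\infty N(\gamma+c)\,v(c)\,dc\ \ge\ \int_\gamma^{\gamma+n}v(c)\,dc.
\end{equation}

In case (i) we have $\beta\ge b_*>0$, and we take $\gamma=\beta/2$. The integral on
the left of \eqref{goal} is at least $\int_\gamma^{\gamma+n-1/2}v$, and
$\int_{\gamma+n-1/2}^{\gamma+n}v<1/2$ by Lemma~\ref{lem:v}(c). This gives
\eqref{goal}.

In case (ii), take $\gamma=b_*$ and $c_0=1$. In case (iii), take $\gamma=b_*-1/2$
and $c_0=1/2$. In both cases $\gamma\ge1/2$ and $\beta=2\gamma+1/2$. Consider the
bounded function
\[
D(c)=N(\gamma+c)-\mathbf 1_{[\gamma+1/2,\,\gamma+n]}(c),\qquad c\ge0.
\]
Since $M(\gamma)=0$, condition \eqref{condM} at $t=\gamma+T$ says that
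$\int_0^TD\ge0$ for every $T\ge0$.

We claim that $D(c)v(c)\ge D(c)v(c_0)$ for $0\le c<c_0$. In case (ii), this follows
from $D\ge0$ on $[0,1)$ and Lemma~\ref{lem:v}(b). In case (iii), $D=0$ on
$[0,1/2)$. Now Fubini's theorem and Lemma~\ref{lem:v}(a) give
\[
\int_0^\infty D\,v\ \ge\ \int_0^\infty D(c)\,v(\max\{c,c_0\})\,dc
=\int_{c_0}^\infty\bigl(-v'(T)\bigr)\left(\int_0^TD\right)dT\ \ge\ 0.
\]
Thus the integral on the left of \eqref{goal} is at least
$\int_{\gamma+1/2}^{\gamma+n}v$. Since $\int_\gamma^{\gamma+1/2}v<1/2$ by
Lemma~\ref{lem:v}(c), we again obtain \eqref{goal}.
\end{proof}

Recall that $\beta_*=2b_*+1/2$ if $b_*\ge1/2$, and $\beta_*=2b_*$ otherwise.

\begin{corollary}\label{cor:simple}
Let $r\le m$, $\bm b\in\R^m_{>0}$, and $a_s\ge b_s$ for $s\le r$. Then
$F_n(\bm a;\bm b;\cdot)\in\Sn$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b_1=b_*$ and $a_1-b_1\ge n-1/2$;
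\item[(b)] $1/2\le b_s\le\beta_*$ for all $s$, and
$\sum_{s\le r}(a_s-b_s)\ge n-1/2$;
\item[(c)] $r<m$ and $b_m\le\beta_*$.
\end{enumerate}
In case {\rm(c)}, moreover, ${}_rF_m(\bm a;\bm b;\cdot)\in\LP$.
\end{corollary}

\begin{proof}
For (a), use Theorem~\ref{thm:main}(i) with $\beta=b_1$. For (b), let
$t\ge\beta_*$. If some $a_s\ge t$, then $M(t)\ge t-b_s\ge t-\beta_*$. Otherwise,
$M(t)\ge\sum_{s\le r}(a_s-b_s)\ge n-1/2$. So part (ii) applies. In case (c) we have
$N\ge1$ on $[\beta_*,\infty)$, so (i) or (ii) applies for every $n$. The last
assertion follows from \eqref{jensen}.
\end{proof}

For example, let $0<b_1\le\dots\le b_m$, $r<m$, and $a_s\ge b_{s+1}$ for $s\le r$.
Leaving $b_1$ unpaired, we see from (c) that $F_n(\bm a;\bm b;\cdot)\in\Sn$ for all
$n$. In other words, for ordered denominator parameters the conjecture of Kalmykov
and Karp becomes true after a shift of the index by one.

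The polynomials of Theorem~\ref{thm:main} can be used as new factors in the method
of \cite{MMP}.

\begin{corollary}\label{cor:blocks}
Let $n\ge2$. Start from tuples $\bm a$, $\bm b$ that are both empty, or that satisfy
one of the conditions of Theorem~\ref{thm:main}, and append to them
\begin{itemize}
\item any number of pairs $(a,b)$ with $b>0$ and $a-b\in\Z_{\ge0}\cup(n-2,\infty)$;
\item any number of positive denominator parameters;
\item $\ell\ge0$ numerator parameters smaller than $-n+1$.
\end{itemize}
Then all roots of the resulting polynomial \eqref{defF} are real and have sign
$(-1)^\ell$.
\end{corollary}

\begin{proof}
In the stated ranges, ${}_2F_1(-n,a;b;x)$, ${}_1F_1(-n;b;x)$ and
${}_2F_0(-n,a;\,;-x)$ have degree $n$ and only positive roots
\cite[Tables 1 and 2]{MMP}. Apply Proposition~\ref{prop:szego} repeatedly.
\end{proof}

Theorems 4.6 and 4.7 of \cite{MMP} give this conclusion for certain choices with
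empty initial tuples.

\subsection{Interlacing}

The next result applies, in particular, for all $n$ when
$1/2\le b_1\le\dots\le b_m$, $r<m$, and $a_s\ge b_{s+1}$.

\begin{theorem}\label{thm:interlacing}
Assume that $b_*\ge1/2$, $N\ge0$, and $N\ge1$ on $[b_*,b_*+n+1/2)$. Let
$p=F_n(\bm a;\bm b;\cdot)$ and $0<t\le1$. Let $\widetilde p$ be obtained from $p$
either by replacing one $a_s$ with $a_s+t$, or by replacing one $b_s>t$ with
$b_s-t$. Then $p,\widetilde p\in\Sn$ and $\widetilde p\prec p$.
\end{theorem}

\begin{proof}
Take $\gamma=b_*$ in \eqref{defPhi}. By Lemma~\ref{lem:v}(a) and (c),
\[
\frac12+\Re H_\Phi(iy)\ge\frac12+\int_0^{1/2}v+\int_{1/2}^{n+1/2}v
\ge1+\int_\gamma^{\gamma+n}v.
\]
For $d\ge b_*$, dividing $\Phi$ by $z+d-\gamma$ preserves admissibility and lowers
$\Re H_\Phi(iy)$ by at most $1$. Hence Theorem~\ref{thm:criterion} shows that the
polynomial $q_d:=(\theta+d)^{-1}p$ is in $\Sn$. By \eqref{rolle}, $p\in\Sn$ and
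$p\prec q_d$. If $x_1<\dots<x_n$ are the roots of $p$, then, since $q_d(0)>0$,
\begin{equation}\label{signs}
(-1)^{\nu-1}q_d(x_\nu)>0,\qquad \nu=1,\dots,n,\quad d\ge b_*.
\end{equation}

Now let $d=a_s+t$ or $d=b_s$, according to the case, and write $w=k+d$. Up to a
positive constant, $\widetilde p$ arises from $p$ by multiplying the coefficient of
$x^k$ by $\Gamma(w)/\Gamma(w-t)$. For $t=1$ the claim is therefore \eqref{rolle}.
For $t<1$, expanding the beta integral gives
\[
\frac{\Gamma(1-t)\Gamma(w)}{\Gamma(w-t)}=(w-t)\int_0^1u^{w-1}(1-u)^{-t}\,du
=\sum_{\ell=0}^\infty\frac{(t)_\ell}{\ell!}\left(1-\frac{\ell+t}{w+\ell}\right).
\]
So $\widetilde p$ is a positive multiple of
$\sum_\ell\frac{(t)_\ell}{\ell!}\bigl(p-(\ell+t)q_{d+\ell}\bigr)$, and \eqref{signs}
yields $(-1)^\nu\widetilde p(x_\nu)>0$. As $\widetilde p(0)=1$, it has a root in each
of the intervals $(0,x_1),(x_1,x_2),\dots,(x_{n-1},x_n)$.
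\end{proof}

\section{Sharp results for few parameters}\label{sec:sharp}

\subsection{\texorpdfstring{${}_2F_2$}{2F2} hypergeometric polynomials}

Here the differential equation has order three, and we can use a quadratic form
that is classical in the oscillation theory of such equations; see, e.g.,
\cite{Hanan}. The necessity part below is a standard use of asymptotics.

\begin{theorem}\label{thm:2F2}
Let $a,b,c>0$, and assume that $c\ge\max\{2b-1,\,2-b\}$ or that $a\ge b\ge1/2$. Then
the following are equivalent:
\begin{enumerate}
\item[(a)] ${}_2F_2(-n,a;b,c;\cdot)$ is real-rooted for every $n$;
\item[(b)] ${}_1F_2(a;b,c;\cdot)\in\LP$;
\item[(c)] $b+c\le3a+1/2$, or $a-b\in\Z_{\ge0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (a) and (b) are equivalent by \eqref{jensen}. If $a\ge b\ge1/2$ and
$c\le2b+1/2$, then (c) holds, and so does (a), by Corollary~\ref{cor:simple}(c). If
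$b\ge1/2$ and $c>2b+1/2$, then $c\ge\max\{2b-1,2-b\}$. So we may assume this last
inequality from now on. It implies $c\ge\max\{b,1\}$, and hence
\[
0<a_0:=\frac{b+c-1/2}3<c.
\]

\emph{Necessity of (c).} Suppose that $a<a_0$ and $a-b\notin\Z_{\ge0}$. By
\cite[\S16.11(ii)]{DLMF}, as $x\to+\infty$,
\[
{}_1F_2(a;b,c;-x)=\frac{\Gamma(b)\Gamma(c)}{\Gamma(b-a)\Gamma(c-a)}\,x^{-a}
+O(x^{-a-1})+O\bigl(x^{(a-b-c+1/2)/2}\bigr).
\]
The first coefficient is non-zero, and the first term dominates because $a<a_0$.
The Taylor coefficients of ${}_1F_2(a;b,c;\cdot)$ are positive, so this function has
only finitely many real zeros. Being entire of order $1/2$, it has infinitely many
zeros. By Hurwitz's theorem it is not in $\LP$.

\emph{Sufficiency of (c).} If $a-b\in\Z_{\ge0}$, use Corollary~\ref{cor:blocks}. Let
$a\ge a_0$. Replacing $(a,c)$ by $(a+\varepsilon,c+\varepsilon)$ and letting
$\varepsilon\downarrow0$ at the end, we may assume that $a>a_0$ and
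$\sigma:=b+c-2>0$. Let $J\subset(a_0,\infty)$ be the closed interval with endpoints
$a$ and $c$. We claim that for all large $n$ and all $\alpha\in J$, the polynomial
$p={}_2F_2(-n,\alpha;b,c;\cdot)$ has no multiple positive root.

We denote the action of $\theta$ by a dot. The equation
$\theta(\theta+b-1)(\theta+c-1)p=x(\theta-n)(\theta+\alpha)p$ reads
\[
\dddot p+3g\ddot p+A\dot p+n\alpha x\,p=0,\qquad
g=\frac{\sigma-x}3,\quad A=(b-1)(c-1)+(n-\alpha)x.
\]
Thus $u=x^{\sigma/3}e^{-x/3}p$ satisfies $\dddot u+R\dot u+Su=0$, where
\[
R=A-3g^2-3\dot g,\qquad S=n\alpha x-Ag+2g^3-\ddot g.
\]
Consequently,
\[
E:=u\ddot u-\tfrac12\dot u^2+\tfrac12Ru^2\qquad\text{satisfies}\qquad
\dot E=-Iu^2,\quad I:=S-\tfrac12\dot R.
\]
Using $\dot g=\ddot g=-x/3$ and $\dot A=(n-\alpha)x$, we find that
\[
I=\frac{\sigma(c-2b+1)(2c-b-1)}{27}+\bigl(n(\alpha-a_0)+C_1\bigr)x
+\Bigl(\frac n3+C_2\Bigr)x^2-\frac2{27}x^3,
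\]
where $C_1$ and $C_2$ are polynomials in $\alpha,b,c$ that do not depend on $n$.

The constant term of $I$ is non-negative. For large $n$, uniformly in
$\alpha\in J$, the next two coefficients are positive. By Descartes' rule, $I$ then
has exactly one positive root $x_1$, with $I>0$ on $(0,x_1)$ and $I<0$ on
$(x_1,\infty)$. So $E$ decreases strictly on $(0,x_1)$ and increases strictly on
$(x_1,\infty)$. It tends to $0$ as $x\to\infty$, and also as $x\to0$, since
$\sigma>0$. Therefore $E<0$ on $(0,\infty)$. At a multiple positive root of $p$ we
would have $E=0$, so the claim is proved.

For $\alpha=c$, $p$ is the Laguerre polynomial ${}_1F_1(-n;b;\cdot)\in\Sn$. By
Lemma~\ref{lem:homotopy}, $p\in\Sn$ also for $\alpha=a$. This proves real-rootedness
for all large $n$, and hence for all $n$ by Section~\ref{ssec:hyp}.
\end{proof}

\begin{remark}
The value $\beta=2b_*+1/2$ in Theorem~\ref{thm:main}(ii) cannot be increased, for
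any $b_*=b\ge1/2$. Indeed, take $a=b+\eta$ and $c=2b+1/2+4\eta$, with $0<\eta<1$.
Then $N\ge0$, and $N\ge1$ on $[c,\infty)$. However, by Theorem~\ref{thm:2F2} and
Section~\ref{ssec:hyp}, ${}_2F_2(-n,a;b,c;\cdot)$ has non-real roots for all
large $n$.
\end{remark}

\subsection{\texorpdfstring{${}_3F_2$}{3F2} hypergeometric polynomials}

For a single Jacobi factor, any gap larger than $n-2$ suffices, which is less than
Theorem~\ref{thm:main} requires. Nevertheless, once a second gap is present, the
length $n-1/2$ in part (ii) cannot be reduced by any positive constant.

\begin{proposition}\label{prop:3F2}
Let $b\ge1/2$ and $0<\eta<1/10$, and put $a=b+\eta$, $c=2b+1/2$, and
$\lambda=2b-5\eta$. Then
\[
p_n(x)={}_3F_2(-n,\,n+\lambda,\,a;\ b,\,c;\ x)
\]
has non-real roots for infinitely many $n$.
\end{proposition}

Here $N\ge0$, and $N\ge1$ on the interval $[c,n+\lambda)$, which starts at
$2b_*+1/2$ and has length $n-1/2-5\eta$.

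\begin{proof}
Interchanging the order of summation gives, for small $|t|$, the classical
generating function
\[
G(t):=\sum_{n=0}^\infty\frac{(\lambda)_n}{n!}\,p_n(1)\,t^n
=(1-t)^{-\lambda}f\left(\frac{-4t}{(1-t)^2}\right),\qquad
f(w)={}_3F_2\left(\tfrac\lambda2,\tfrac{\lambda+1}2,a;b,c;w\right).
\]
The map $w=-4t/(1-t)^2$ takes the unit disk onto $\mathbb C\setminus[1,\infty)$, and
$1-w=(1+t)^2/(1-t)^2$. Since the differential equation of $f$ is singular only at
$0$, $1$ and $\infty$, the function $G$ continues analytically across the unit
circle, except at $t=\pm1$. We use the standard local forms of $f$, see
\cite[\S16.8(ii)]{DLMF}; below, $h_1,\dots,h_4$ are holomorphic near the point in
question.

At $w=\infty$, the exponents $\lambda/2$, $(\lambda+1)/2$ and $a$ are distinct
modulo integers, because $2a-\lambda=7\eta$. The first two contribute terms to $G$
that are holomorphic at $t=1$. The connection coefficient of the third is a non-zero
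multiple of $1/(\Gamma(b-a)\Gamma(c-a))$. Hence
\[
G=h_1+(1-t)^{2a-\lambda}h_2\quad\text{near }t=1,\qquad h_2(1)\ne0.
\]
At $w=1$, the non-integer exponent is $\rho=b+c-a-\lambda-1/2=4\eta$. It does occur
in $f$, whose Taylor coefficients are asymptotic to a positive multiple of
$k^{-\rho-1}$. Hence
\[
G=h_3+(1+t)^{2\rho}h_4\quad\text{near }t=-1,\qquad h_4(-1)\ne0.
\]

Neither $2a-\lambda$ nor $2\rho$ is an integer. By Darboux's method
\cite[Theorem 8.4]{SzegoOP}, the $n$-th Taylor coefficient of $G$ is
$(A+o(1))n^{\lambda-2a-1}+(-1)^n(B+o(1))n^{-2\rho-1}$, with real $A,B\neq0$. Since
$(\lambda)_n/n!\sim n^{\lambda-1}/\Gamma(\lambda)$ and $2\rho+\lambda=2a+\eta$, we
obtain the case $\nu=0$ of
\begin{equation}\label{darboux}
n^{2a}p_n^{(\nu)}(1)=A_\nu+o(1)+(-1)^n\bigl(B_\nu+o(1)\bigr)n^{2\nu-\eta},
\qquad A_\nu,B_\nu\in\R\setminus\{0\}.
\end{equation}

For $\nu=1,2$, the derivative $p_n^{(\nu)}$ equals
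$(-n)_\nu(n+\lambda)_\nu(a)_\nu/((b)_\nu(c)_\nu)$ times the polynomial of the same
form with $(n,\lambda,a,b,c)$ replaced by $(n-\nu,\lambda+2\nu,a+\nu,b+\nu,c+\nu)$.
This substitution turns $\rho$ into $\rho-\nu$, and leaves $2a-\lambda$, $b-a$,
$c-a$ and $2\rho+\lambda$ unchanged. So the same argument proves \eqref{darboux}
for $\nu=1,2$. It follows that
\[
p_n(1)p_n''(1)-p_n'(1)^2=(-1)^n\bigl(A_0B_2+o(1)\bigr)\,n^{4-4a-\eta}.
\]
This is positive for all large $n$ of one parity, whereas every real-rooted
polynomial satisfies $pp''\le(p')^2$ on $\R$.
\end{proof}

\end{document}
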